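\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Dfi}[Th]{Definition}
\newtheorem{Rm}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vae}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Elliptic systems below the critical Sobolev exponent]{Sharp estimates for elliptic systems with coefficients below the critical Sobolev exponent}
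\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda's regularity theory for elliptic equations in $\R^n$ requires coefficients in the critical space $W^{1,n}$, which embeds into VMO. We develop the theory below this threshold, without continuity or smallness assumptions. It rests on an $L^p$ gradient estimate, with an explicit remainder, that holds for all bounded measurable coefficients. We deduce that weak solutions of elliptic systems with bounded $W^{1,2}$ coefficients have integrable second derivatives in every dimension, and we show that the exponent $2$ cannot be lowered. More generally, we find the optimal Sobolev exponents of solutions for coefficients in $H^{s,q}$ with $sq<n$. For scalar equations with $DA\in L^{n,\infty}$ of any size, we prove the $W^{1,p}$ estimate in the sharp range $n/(n-1)\le p\le n$, with the sharp polynomial dependence on the norm. Finally, for $p>2$, uniform $W^{1,p}$ estimates hold for scalar coefficients singular along a compact set exactly when this set has Assouad dimension at most $n-p$.
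\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We begin with the scalar case. Let $A$ be a bounded, measurable, uniformly elliptic matrix on a bounded smooth domain $\Om\subset\R^n$, and consider the problem
\begin{equation}\label{dir}
 L_Au\coloneqq\p_\al(A^{\al\beta}\p_\beta u)=\dv f\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om.
\end{equation}
One would like to know for which $p$ the estimate
\begin{equation}\label{CZ}
 \|Du\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om)}
\end{equation}
holds, what its constant depends on, and how much of the differentiability of $A$ passes to $Du$.

Without further assumptions, \eqref{CZ} holds only for $p$ in an interval around $2$, found by Meyers~\cite{Mey}, which shrinks as the ellipticity ratio grows. It holds for all $1<p<\infty$ when $A$ has small mean oscillation on small balls; see~\cite{CFL,DF,BW,Kry,DK} for this theory and its versions for systems and non-divergence equations. Miranda~\cite{Mir} proved $W^{2,2}$ estimates for $A\in W^{1,n}$, $n\ge3$. His theorem has been extended to exponents below $2$~\cite{CMR,Per}, and to coefficients whose derivatives satisfy a smallness condition in $L^{n,\infty}$ or in a Morrey space~\cite{AT,CF,GM}.

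Recently Lan~\cite{Lan} proved that, for $1\le s<\infty$, the constant in~\eqref{CZ} is at most $C\exp(C\|DA\|_{L^{n,s}}^s)$, also for systems. This growth is shown there to be sharp for systems when $p\ne2$, and for scalar equations when $p>n$. The endpoint $s=\infty$, and the true growth for scalar equations when $2<p\le n$, are not determined in~\cite{Lan}.

Beyond the Meyers interval, all these results concern coefficients with small mean oscillation on small balls. This property is lost when $A\in W^{1,q}$ with $q<n$, or when $DA$ is large in $L^{n,\infty}$. The difficulty is already visible for $L_Au=0$. Formally,
\[
 L_A(\p_ku)=-\dv\big((\p_kA)Du\big),\qquad (\p_kA)Du\in L^r,\qquad \frac1r=\frac1q+\frac12,
\]
but $L_A$ need not be invertible on $W^{1,r}_0$ unless $r$ lies in the Meyers interval. The known results below $W^{1,n}$ carry corresponding restrictions. For the planar Beltrami equation with distortion $K$, Clop, Faraco, Mateu, Orobitg and Zhong~\cite{CFMOZ} obtained second derivatives when $q>2K/(K+1)$. Prats~\cite{Pra} treated fractional smoothness for that equation, again in a range depending on $K$. In higher dimensions, Giova and Passarelli di Napoli~\cite{GP} used energy estimates to prove higher differentiability and integrability of bounded minimizers; for quadratic growth they need $W^{1,4}$ coefficients. See also~\cite{KM,Sep} for fractional estimates with discontinuous coefficients.

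We show that invertibility is not needed. If $Du\in L^p$ and $A$ has $s$ derivatives in $L^q$, then $Du$ satisfies an estimate for $s$ derivatives in $L^r$, where $1/r=1/p+1/q<1$, just as in the Leibniz rule. In particular, the threshold for the existence of second derivatives is $W^{1,2}$ in every dimension. For scalar equations we also determine the range of $p$ in~\eqref{CZ}, and the growth of the constant, for scale-invariant classes much larger than $W^{1,n}$. Together with~\cite{Lan}, this shows that the dependence on $\|DA\|_{L^n}$ changes from polynomial to exponential exactly at $p=n$.

The proofs use a pointwise regularity scale of the coefficients, in the spirit of Cheeger and Naber~\cite{CN}. Below this scale, freezing the coefficients controls the \emph{oscillation} of $Du$, as in Krylov's approach to the VMO theory~\cite{Kry}. Above it nothing is known about the oscillation, but the \emph{averages} of $Du$ are controlled by $u$. A variant of the Fefferman--Stein inequality~\cite{FS} shows that these two pieces of information suffice. The resulting bilinear estimates are akin to Calder\'on's commutator theorem~\cite{Cal}. For fractional derivatives we use Kato--Ponce commutators, as in~\cite{Pra}. The radial examples of~\cite{Mey} do not show that our exponents are sharp, so we construct solutions that concentrate on Cantor sets.

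\section{Main results}

Let $n\ge2$ and $m\ge1$. Unless stated otherwise, $\Om\subset\R^n$ is a bounded smooth domain. We write $\Om_t(x)=\Om\cap B_t(x)$, $(g)_U=\fint_Ug$, $\|g\|_p=\|g\|_{L^p}$, and $p'=p/(p-1)$. The functions $u$, $f$ and $DA$ are extended by zero outside $\Om$, and $\M$ is the Hardy--Littlewood maximal operator. With $J^s=(1-\Delta)^{s/2}$, the Bessel potential space $H^{s,q}$ has norm $\|J^sg\|_q$. It equals $W^{s,q}$ when $s$ is a nonnegative integer and $1<q<\infty$.

For $u$ with values in $\R^m$ we set $(L_Au)^i=\p_\al(A^{\al\beta}_{ij}\p_\beta u^j)$. We regard $A(x)$ as an operator on $\R^{m\times n}$, and we always assume boundedness and the Legendre--Hadamard condition:
\begin{equation}\label{LH}
 |A(x)|\le\La,\qquad A^{\al\beta}_{ij}(x)z^iz^j\xi_\al\xi_\beta\ge\La^{-1}|z|^2|\xi|^2,\qquad\forall\,z\in\R^m,\ \xi\in\R^n.
\end{equation}
We call $A$ \emph{coercive} on an open set $U$ if $\int AD\vp\cdot D\vp\ge\La^{-1}\|D\vp\|_2^2$ for all $\vp\in W^{1,2}_0(U,\R^m)$. This is automatic when $m=1$. For $A$ coercive on $\Om$, let $T_A$ be the map $f\mapsto Du$, where $u\in W^{1,2}_0$ solves~\eqref{dir}. Constants depend only on $\Om,m,\La$ and the exponents involved, unless indicated.

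\begin{Dfi}
Given $\vae>0$, the regularity scale of $A$ at $x\in\Om$ is
\[
 \rho(x)\coloneqq\sup\Big\{R\in[0,1]:\ \fint_{\Om_t(x)}\big|A-(A)_{\Om_t(x)}\big|\le\vae\ \text{ for all }0<t\le R\Big\}.
\]
It is upper semicontinuous, and positive at every Lebesgue point of $A$. We set
\[
 \cN u(x)\coloneqq\sup_{t\ge\rho(x)}\frac1t\fint_{B_t(x)}\big|u-(u)_{B_t(x)}\big|.
\]
\end{Dfi}

Our basic estimate requires no regularity of $A$.

\begin{Th}\label{th:main}
Let $\Om$ be a bounded smooth domain or $\R^n$, and let $1<p_0\le p<\infty$. There exist $\vae,C>0$ such that the following holds for every measurable $A$ satisfying~\eqref{LH}. If $u\in W^{1,p_0}_0(\Om,\R^m)$ and $L_Au=\dv f$ with $f\in L^p(\Om)$, then
\begin{equation}\label{main}
 \|Du\|_{L^p(\Om)}\le C\big(\|f\|_{L^p(\Om)}+\|\cN u\|_{L^p(\Om)}\big).
\end{equation}
\end{Th}

Poincar\'e's inequality gives $\cN u\le C\M(Du)$, so $Du\in L^p$ if and only if $\cN u\in L^p$. When $\rho$ is bounded below, \eqref{main} is the a priori estimate of the small BMO theory. For Sobolev coefficients $\rho^{-1}$ is merely integrable to some power, and we obtain the following.

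\begin{Th}\label{th:second}
Let
\begin{equation}\label{hol}
 1<p,q,r<\infty,\qquad \frac1r=\frac1p+\frac1q,
\end{equation}
and let $A\in W^{1,q}(\Om)$ satisfy~\eqref{LH}. If $u\in W^{1,p}_0(\Om,\R^m)$ and $L_Au=F\in L^r(\Om)$, then $u\in W^{2,r}(\Om)$ and
\begin{equation}\label{tame}
 \|u\|_{W^{2,r}(\Om)}\le C\big(\|F\|_r+(1+\|DA\|_q)\|Du\|_p\big).
\end{equation}
\end{Th}

\begin{Co}\label{co:W12}
\textup{(i)} There exists $r=r(\Om,m,\La)>1$ such that, if $A\in W^{1,2}(\Om)$ is coercive and $F\in L^2(\Om)$, then the solution $u\in W^{1,2}_0$ of $L_Au=F$ satisfies
\[
 \|u\|_{W^{2,r}(\Om)}\le C(1+\|DA\|_2)\|F\|_2.
\]

\textup{(ii)} For every $n\ge2$ and $1\le q<2$, there exist a symmetric uniformly elliptic matrix $A\in L^\infty\cap W^{1,q}(\Om)$ and a scalar $u\in W^{1,2}_0(\Om)$ with $L_Au\in C_c^\infty(\Om)$ and $Du\notin BV_{\rm loc}(\Om)$.

\textup{(iii)} Let $m=1$, $2\le q\le n$, and let $A\in W^{1,q}(\Om)$ be symmetric. There exists $r>q/2$ such that, for every $F\in L^n(\Om)$, the non-divergence equation $A^{\al\beta}\p_\al\p_\beta u=F$ has a solution $u\in W^{2,r}(\Om)\cap C(\overline\Om)$ vanishing on $\p\Om$, with $\|u\|_{W^{2,r}}\le C(1+\|DA\|_q)^2\|F\|_n$.
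\end{Co}

In contrast with (iii), for measurable coefficients and $n\ge3$ even the interior $W^{1,1}$ estimate fails~\cite{LST}. We next give the optimal interior regularity for coefficients of any order of smoothness. For $s>0$ and $1<q<\infty$, put
\begin{equation}\label{star}
 p_*\coloneqq\begin{cases}\max(2,sq)&\text{if }m=1,\\ 2&\text{if }m\ge2,\end{cases}
 \qquad\qquad\frac1{r_*}\coloneqq\frac1{p_*}+\frac1q.
\end{equation}

\begin{Th}\label{th:opt}
\textup{(i)} Let $A\in H^{s,q}_{\rm loc}(U)$ satisfy~\eqref{LH} and be coercive on an open set $U$. Let $u\in W^{1,2}_{\rm loc}(U,\R^m)$ solve $L_Au=0$. Then $Du\in L^p_{\rm loc}$ for some $p>p_*$. If $r_*\ge1$, then $Du\in H^{s,r}_{\rm loc}$ for some $r>r_*$. Both $p$ and $r$ depend only on $n,m,\La,s,q$.

\textup{(ii)} Let $sq<n$, and let $m=1$ or $m>n$. For all $p>p_*$ and $r>\max(r_*,1)$, there exist a symmetric, uniformly positive definite $A\in L^\infty\cap H^{s,q}_{\rm loc}(\R^n)$ and a solution $u\in W^{1,2}_{\rm loc}$ of $L_Au=0$ with $Du\notin L^p_{\rm loc}$ and $Du\notin H^{s,r}_{\rm loc}$.
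\end{Th}

\begin{Rm}
Let $G\in C^3(\R^{m\times n})$ be uniformly convex, with bounded second and third derivatives. A local minimizer $u$ of $\int G(Du)$ belongs to $W^{2,2}_{\rm loc}$, and its derivatives solve the system with coefficients $D^2G(Du)\in W^{1,2}_{\rm loc}$. By Theorem~\ref{th:opt}, $u\in W^{3,r}_{\rm loc}$ for some $r>1$, across its singular set and in all dimensions.
\end{Rm}

We now return to~\eqref{CZ} for scalar equations. Recall that $\|g\|_{L^{d,\infty}}^d=\sup_{\la>0}\la^d|\{|g|>\la\}|$.

\begin{Th}\label{th:uni}
Let $m=1$ and $2<d\le n$. Suppose that $A\in W^{1,1}(\Om)$ satisfies~\eqref{LH} and
\begin{equation}\label{mor}
 \|DA\|_{L^{d,\infty}(B_R(y))}\le\eta R^{\frac nd-1},\qquad\forall\,y\in\R^n,\ R>0.
\end{equation}
Then for $d'\le p\le d$ and $f\in L^p(\Om)$, problem~\eqref{dir} has a unique solution $u\in W^{1,p}_0(\Om)$, and
\begin{equation}\label{poly}
 \|Du\|_p\le C(1+\eta)^{\frac d{d-2}\left|1-\frac2p\right|}\|f\|_p.
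\end{equation}
For $p\notin[d',d]$ there is in general no bound in terms of $\La$ and $\eta$. For $p\ne2$, the power in~\eqref{poly} cannot be replaced by a smaller one that is independent of $\La$.
\end{Th}

For $d=n$, condition~\eqref{mor} says that $\|DA\|_{L^{n,\infty}(\Om)}\le\eta$. This is the endpoint $s=\infty$ of~\cite{Lan}, and the constant is at most linear in $\eta$. The same threshold $p=n$ appears for the Laplacian with an $L^{n,\infty}$ drift~\cite{KT}.

The role of $d$ is explained by our last theorem. The Assouad dimension $\dim_{\rm A}E$ is the infimum of those $D$ for which every set $E\cap B_R(y)$ can be covered by $C_D(R/t)^D$ balls of radius $t$, for all $0<t\le R$.

\begin{Th}\label{th:sing}
Let $m=1$, $2<p<\infty$, and let $E\subset\Om$ be compact and nonempty. Let $\mathcal A(E,\La)$ be the class of matrices that satisfy~\eqref{LH} and are locally Lipschitz in $\Om\setminus E$, with $|DA(x)|\le\La/\dist(x,E)$. Then
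\[
 \sup_{A\in\mathcal A(E,\La)}\|T_A\|_{L^p\to L^p}<\infty\ \text{ for every }\La\ge1
 \qquad\Longleftrightarrow\qquad \dim_{\rm A}E\le n-p.
\]
\end{Th}

Unlike~\cite{Lan}, we do not consider unbounded skew-symmetric parts or Lipschitz boundaries. Theorem~\ref{th:main} is proved in Section~\ref{sec:meas}, the differentiability results in Section~\ref{sec:diff}, and the uniform estimates in Section~\ref{sec:sca}. All the counterexamples are in Section~\ref{sec:sharp}.

\section{Estimates with measurable coefficients}\label{sec:meas}

Let $u$ and $f$ be as in Theorem~\ref{th:main}. We fix $1<p_2<p_1<p_0$ and write $\M_{p_1}g=(\M|g|^{p_1})^{1/p_1}$. We use throughout that $|\Om_t(x)|\ge ct^n$ for $x\in\Om$ and $t\le1$.

\subsection{Oscillation below the regularity scale}
We need two classical facts about a constant tensor $\bar A$ satisfying~\eqref{LH}; see~\cite{ADN,DK,GiaM}. First, for $g\in L^{p_2}(\Om)$, the equation $L_{\bar A}w=\dv g$ has a solution with zero boundary values and $\|Dw\|_{p_2}\le C\|g\|_{p_2}$. Second, if $R\le1$ and $h\in W^{1,p_2}(\Om_R(x))$ solves $L_{\bar A}h=0$ and vanishes on $\p\Om\cap B_R(x)$, then
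\begin{equation}\label{sch}
 R^{1/2}[Dh]_{C^{1/2}(\Om_{R/2}(x))}\le C\Big(\fint_{\Om_R(x)}|Dh|^{p_2}\Big)^{1/p_2}.
\end{equation}

\begin{Lm}\label{lm:osc}
For every $\kappa\in(0,1)$ there exist $\theta\in(0,\frac12)$, $\vae>0$ and $C_\kappa$ such that
\[
 \fint_{\Om_t(x)}\big|Du-(Du)_{\Om_t(x)}\big|\le\kappa\,\M_{p_1}(Du)(x)+C_\kappa\M_{p_1}f(x),\qquad\forall\,0<t\le\theta\rho(x).
\]
\end{Lm}

\begin{proof}
Put $R=t/\theta\le\rho(x)$ and $\bar A=(A)_{\Om_R(x)}$. Let $w$ be the solution above with
\[
 g=\big(f+(\bar A-A)Du\big)\mathbf 1_{\Om_R(x)}.
\]
Set $X=\M_{p_1}(Du)(x)$ and $Y=\M_{p_1}f(x)+\vae^{1/p_2-1/p_1}X$. Since $|A-\bar A|$ is bounded by $2\La$ and has mean at most $\vae$ on $\Om_R(x)$, H\"older's inequality gives $\|Dw\|_{p_2}\le CR^{n/p_2}Y$. The function $h=u-w$ satisfies~\eqref{sch}. The mean oscillation of $Du=Dh+Dw$ on $\Om_t(x)$ is therefore at most
\[
 C\theta^{1/2}(X+Y)+C\theta^{-n/p_2}Y.
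\]
We choose first $\theta$ and then $\vae$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Write $v=Du$. Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$, and set
\[
 V(x,t)\coloneqq\int_\Om\phi\Big(\frac{y-x}t\Big)v(y)\,dy\ \Big/\int_\Om\phi\Big(\frac{y-x}t\Big)\,dy.
\]
This is continuous in $t$, and tends to $v(x)$ as $t\to0$ for almost every $x$. Let $\kappa$ be chosen later, take $\theta,\vae$ from Lemma~\ref{lm:osc}, and put $t_*(x)=\theta\rho(x)/5$. We claim that
\begin{equation}\label{two}
 |V(x,t_*(x))|\le H(x),\qquad\fint_{\Om_{5t}(x)}|v-V(x,t)|\le H(x)\quad\text{for }0<t\le t_*(x),
\end{equation}
where
\[
 H=C\kappa\,\M_{p_1}v+C_\kappa(\M_{p_1}f+\cN u).
\]
For the first inequality, write $v=D(u-(u)_{B_{\rho(x)}(x)})$ on $\R^n$ and integrate by parts. The second follows from Lemma~\ref{lm:osc}, because $|V(x,t)-(v)_{\Om_{5t}(x)}|$ is bounded by $C$ times the mean oscillation of $v$ on $\Om_{5t}(x)$.

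For $\la>0$ and a small $\gamma\in(0,1)$, consider the disjoint subsets of $\Om$
\[
 G=\{|v|>3\la,\ H\le\gamma\la\},\qquad S=\{\la<|v|\le3\la\}.
\]
For almost every $x\in G$, the function $|V(x,\cdot)|$ starts above $3\la$ and is below $\la$ at $t_*(x)$. Hence $|V(x,t)|=2\la$ for some $t=t_x<t_*(x)$. Outside $S$ we have $|v-V(x,t)|\ge\la$, so~\eqref{two} gives
\[
 |\Om_{5t}(x)\setminus S|\le\gamma|\Om_{5t}(x)|\le C\gamma|\Om_t(x)|.
\]
If $C\gamma\le\frac12$, it follows that $|\Om_t(x)|\le2|\Om_t(x)\cap S|$, and so $|\Om_{5t}(x)\cap G|\le C\gamma|\Om_t(x)\cap S|$. Vitali's covering lemma yields $|G|\le C\gamma|S|$. Consequently,
\begin{equation}\label{good}
 |\{|v|>3\la\}|\le C\gamma|\{|v|>\la\}|+|\{H>\gamma\la\}|.
\end{equation}

Since we only know that $v\in L^{p_0}$, we truncate. For $T>0$ let
\[
 \Phi(\tau)=\int_0^\tau\la^{p_0-1}\min(\la,T)^{p-p_0}\,d\la,\qquad \mathcal I=\int_\Om\Phi(|v|)<\infty.
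\]
Then $\Phi(\tau)\le\tau^p$, and $K^{p_0}\Phi(\tau)\le\Phi(K\tau)\le K^p\Phi(\tau)$ for $K\ge1$. We also have
\[
 |\{\M_{p_1}v>\la\}|\le C\la^{-p_1}\int_{\{|v|>\la/2\}}|v|^{p_1},\qquad
 \int_0^{2\tau}\la^{-p_1}\Phi'(\la)\,d\la\le C\tau^{-p_1}\Phi(\tau),
\]
so that $\int\Phi(\M_{p_1}v)\le C\mathcal I$, with $C$ independent of $T$. Integrating~\eqref{good} against $\Phi'$ gives $3^{-p}\mathcal I\le C\gamma\mathcal I+\gamma^{-p}\int\Phi(H)$. We fix $\gamma$ so small that the first term can be absorbed, and obtain
\[
 \mathcal I\le C\kappa^{p_0}\mathcal I+C_\kappa\big(\|f\|_p^p+\|\cN u\|_p^p\big).
\]
Now we fix $\kappa$ small and let $T\to\infty$. \qed

\subsection{The regularity scale of Sobolev coefficients}
If $0<\rho(x)<1$, then by continuity in the radius the mean oscillation of $A$ on $\Om_{\rho(x)}(x)$ equals $\vae$. Let $\Om$ be bounded. There exists $t_0=t_0(\Om)\in(0,1)$ such that Poincar\'e's inequality holds in the form
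\begin{equation}\label{poi}
 \fint_{\Om_t(x)}\big|A-(A)_{\Om_t(x)}\big|\le Ct\fint_{B_{Ct}(x)}|DA|,\qquad 0<t\le t_0.
\end{equation}
Thus, for $A\in W^{1,1}(\Om)$,
\begin{equation}\label{rho}
 \frac1{\rho(x)}\le C\fint_{B_{C\rho(x)}(x)}|DA|\qquad\text{whenever }0<\rho(x)\le t_0.
\end{equation}
In particular $\cN w\le2\rho^{-1}\M w\le C(1+\M(DA))\M w$ almost everywhere. For exponents as in~\eqref{hol}, Theorem~\ref{th:main} and H\"older's inequality then give
\begin{equation}\label{first}
 \|Dw\|_r\le C\big(\|L_Aw\|_{W^{-1,r}(\Om)}+(1+\|DA\|_q)\|w\|_p\big),\qquad\forall\,w\in W^{1,p}_0(\Om,\R^m).
\end{equation}

\section{Higher differentiability}\label{sec:diff}

\subsection{Second derivatives up to the boundary}

\begin{proof}[Proof of Theorem~\ref{th:second}]
Put $\mathcal K=\|F\|_r+(1+\|DA\|_q)\|Du\|_p$. Let $X$ be a smooth vector field on $\overline\Om$ tangent to $\p\Om$, and let $\Psi_h$ be its flow. By a change of variables, $u_h=u\circ\Psi_h\in W^{1,p}_0$ solves $L_{A_h}u_h=F_h$, where $F_h=(\det D\Psi_h)F\circ\Psi_h$ and
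\[
 (A_h)_{ij}=(\det D\Psi_h)\,(D\Psi_h)^{-1}(A_{ij}\circ\Psi_h)(D\Psi_h)^{-T}.
\]
For $|h|\le1$ we have
\[
 \|u_h-u\|_p\le C|h|\|Du\|_p,\quad\|A_h-A\|_q\le C|h|(1+\|DA\|_q),\quad\|F_h-F\|_{W^{-1,r}}\le C|h|\|F\|_r.
\]
The last bound follows from $\int(F_h-F)\cdot\vp=\int F\cdot(\vp\circ\Psi_{-h}-\vp)$. Since
\[
 L_A(u_h-u)=F_h-F+\dv\big((A-A_h)Du_h\big),
\]
the estimate~\eqref{first} gives $\|D(u_h-u)\|_r\le C|h|\mathcal K$. Hence $\|X^\al\p_\al u\|_{W^{1,r}}\le C\mathcal K$. This proves~\eqref{tame} away from the boundary.

Near the boundary, we flatten $\p\Om$ by a smooth chart, which preserves the form of the equation and the hypotheses. Then $\p_\beta u\in W^{1,r}$ for $\beta<n$. By the product rule, the tangential derivatives of $\sigma^\al=A^{\al\beta}\p_\beta u$ belong to $L^r$. The equation gives $\p_n\sigma^n=F-\sum_{\beta<n}\p_\beta\sigma^\beta\in L^r$. Thus $\sigma^n\in W^{1,r}\cap L^p$. The $m\times m$ matrix $A^{nn}$ has a bounded inverse by~\eqref{LH}, and
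\[
 \p_nu=(A^{nn})^{-1}\Big(\sigma^n-\sum_{\beta<n}A^{n\beta}\p_\beta u\Big).
\]
A second use of the product rule shows that $\p_nu\in W^{1,r}$. All the $L^r$ norms that occur are at most $C\mathcal K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:W12}\textup{(i)} and \textup{(iii)}]
The global Meyers estimate gives $\|Du\|_p\le C\|F\|_2$ for some $p>2$. Part (i) follows from Theorem~\ref{th:second} with $q=2$.

For (iii), suppose first that $A$, $F$ and hence $u$ are smooth. The Aleksandrov and Krylov--Safonov estimates~\cite[Thm.~9.1, Cor.~9.29]{GT} give $\|u\|_{C^\nu(\overline\Om)}\le C\|F\|_n$ for some $\nu\in(0,1)$. Set $r=q/(2-\nu)\in(1,n)$ and $p=q/(1-\nu)$, so that~\eqref{hol} holds. We use the interpolation inequality~\cite{Nir}
\[
 \|Du\|_p\le C\|u\|_{W^{2,r}}^{\frac{1-\nu}{2-\nu}}\|u\|_{C^\nu}^{\frac1{2-\nu}}.
\]
It follows by extending $u$ to $\R^n$ in both spaces and optimizing $|Du|\le Ct\M(D^2u)+Ct^{\nu-1}[u]_{C^\nu}$ in $t$. Since $L_Au=F+(\p_\al A^{\al\beta})\p_\beta u$, the estimate~\eqref{tame} and Young's inequality yield
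\[
 \|u\|_{W^{2,r}}\le C(1+\|DA\|_q)^{2-\nu}\|F\|_n.
\]
In general, approximate $F$ in $L^n$ by smooth functions, and approximate $A$ in $W^{1,q}$ by smooth symmetric matrices satisfying~\eqref{LH}. A subsequence of the solutions converges uniformly, and weakly in $W^{2,r}$, to the required solution.
\end{proof}

\subsection{Derivatives of arbitrary order}
In this subsection we apply Theorem~\ref{th:main} on $\R^n$. Let $s>0$, let $p,q,r$ satisfy~\eqref{hol}, and put
\[
 \tau=\min(s,1),\qquad\vt=\frac\tau s,\qquad\frac1\ell=\frac\vt p+\frac{1-\vt}r=\frac1r-\frac\vt q.
\]
For Schwartz functions $a,g$ we have the interpolation inequalities (see~\cite{BM})
\begin{equation}\label{GN}
 \|a\|_{H^{\tau,q/\vt}}\le C\|a\|_{H^{s,q}}^\vt\|a\|_\infty^{1-\vt},\qquad
 \|g\|_{H^{s+1-\tau,\ell}}\le C\|g\|_{H^{1,p}}^\vt\|g\|_{H^{s+1,r}}^{1-\vt},
\end{equation}
the fractional Leibniz rule~\cite{GO}
\begin{equation}\label{leib}
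 \|ag\|_{H^{s,r}}\le C\big(\|a\|_{H^{s,q}}\|g\|_p+\|a\|_\infty\|g\|_{H^{s,r}}\big),
\end{equation}
and the Kato--Ponce commutator estimate, in the form proved by Li~\cite[Thm.~1.9]{Li}:
\begin{equation}\label{KP}
 \|J^s(ag)-aJ^sg\|_r\le C\big(\|a\|_{H^{s,q}}\|g\|_p+\|a\|_{H^{\tau,q/\vt}}\|g\|_{H^{s-\tau,\ell}}\big).
\end{equation}
Write $\mathcal D^\sigma=(-\Delta)^{\sigma/2}$ for $0\le\sigma<1$, and $\mathcal D^1=D$. Then
\begin{equation}\label{fpoi}
 \fint_{B_t(x)}\big|g-(g)_{B_t(x)}\big|\le Ct^\sigma\M(\mathcal D^\sigma g)(x),\qquad0\le\sigma\le1.
\end{equation}
For $0<\sigma<1$, this follows by writing $g$ as the Riesz potential of $\mathcal D^\sigma g$, and splitting $\mathcal D^\sigma g$ into its parts inside and outside $B_{2t}(x)$. If $A-I\in C_c^\infty(\R^n)$ satisfies~\eqref{LH}, then~\eqref{fpoi} gives $\rho^{-\tau}\le C\M(\mathcal D^\tau(A-I))$ on $\{\rho<1\}$. By~\eqref{GN},
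\begin{equation}\label{rhof}
 \|\rho^{-\tau}\mathbf 1_{\{\rho<1\}}\|_{q/\vt}\le C\|A-I\|_{H^{s,q}}^\vt,\qquad\text{that is,}\qquad\int_{\{\rho<1\}}\rho^{-sq}\le C\|A-I\|_{H^{s,q}}^q.
\end{equation}
Finally, if $F\in C_c^\infty(B_2)$ has integral zero, then $f=D\Delta^{-1}F$ decays like $|x|^{-n}$, and
\begin{equation}\label{divf}
 F=\dv f,\qquad\|f\|_{H^{t,r}}\le C\|F\|_{H^{t-1,r}}\qquad(t\ge0,\ 1<r<\infty).
\end{equation}

\begin{Prop}\label{prop:tame}
Let $A$ satisfy~\eqref{LH} with $A-I\in C_c^\infty(\R^n)$, and put $\eta=\|A-I\|_{H^{s,q}}$. Then for all $u\in C_c^\infty(B_2,\R^m)$,
\[
 \|u\|_{H^{s+1,r}}\le C\big(\|L_Au\|_{H^{s-1,r}}+(1+\eta)\|u\|_{H^{1,p}}\big).
\]
\end{Prop}

\begin{proof}
Set $X=\|u\|_{H^{s+1,r}}$ and $Y=(1+\eta)\|u\|_{H^{1,p}}$, and write $L_Au=\dv f$ as in~\eqref{divf}. The function $w=J^su$ solves
\[
 L_Aw=\dv\big(J^sf-[J^s,A]Du\big).
\]
By~\eqref{KP} and~\eqref{GN}, the commutator has $L^r$ norm at most $C(Y+Y^\vt X^{1-\vt})$. By~\eqref{fpoi} we have $\cN w\le C\rho^{-\tau}\M(\mathcal D^{1-\tau}w)$. Treating the sets $\{\rho=1\}$ and $\{\rho<1\}$ separately and using~\eqref{rhof}, we find
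\[
 \|\cN w\|_r\le C\|u\|_{H^{s+1-\tau,r}}+C\eta^\vt\|u\|_{H^{s+1-\tau,\ell}}\le CY^\vt X^{1-\vt}.
\]
For the first term we interpolated between $H^{1,r}$ and $H^{s+1,r}$, and used $\|u\|_{H^{1,r}}\le C\|u\|_{H^{1,p}}$. Theorem~\ref{th:main} now gives
\[
 X\le C(\|Dw\|_r+\|u\|_r)\le C\big(\|f\|_{H^{s,r}}+Y+Y^\vt X^{1-\vt}\big),
\]
and Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}\textup{(i)}]
After translating and rescaling, we may assume $B_4\Subset U$. Take $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. Let $A_k$ be mollifications of $I+\chi(A-I)$ at scales less than $1$ and tending to zero. They satisfy~\eqref{LH}, they are coercive on $B_2$, and $A_k-I$ is bounded in $H^{s,q}$. Let $u_k\in u+W^{1,2}_0(B_2)$ solve $L_{A_k}u_k=0$. Then $u_k$ is smooth in $B_2$, and $u_k\to u$ in $W^{1,2}(B_2)$. It suffices to find bounds that are uniform in $k$. For $\zeta\in C_c^\infty(B_2)$,
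\begin{equation}\label{cut}
 L_{A_k}(\zeta u_k)=\dv\big(A_k(u_k\otimes D\zeta)\big)+(A_kDu_k)D\zeta.
\end{equation}

We first bound $u_k$ in $W^{1,p}_{\rm loc}(B_2)$ for some $p>p_*$. If $p_*=2$, this is the Meyers estimate. Otherwise $m=1$ and $sq>2$. By the De Giorgi--Nash theorem, $\zeta u_k$ is bounded in $C^\nu$ for some $\nu=\nu(n,\La)\in(0,1)$. Hence
\[
 \cN(\zeta u_k)\le C\rho^{\nu-1}\mathbf 1_{\{\rho<1\}}+2\M(\zeta u_k).
\]
Put $p=sq/(1-\nu)$. By~\eqref{rhof}, the right-hand side is bounded in $L^b$ for every $2\le b\le p$. Suppose that $Du_k$ is bounded in $L^{b_0}_{\rm loc}(B_2)$, where $b_0\ge2$ and $1/b_0\le1/b+1/n$. Then~\eqref{cut} is bounded in $H^{-1,b}$. By~\eqref{divf} and Theorem~\ref{th:main}, $D(\zeta u_k)$ is bounded in $L^b$. Starting from $b_0=2$, we reach $b=p$ in finitely many steps.

Now suppose $r_*\ge1$, and define $r>r_*$ by~\eqref{hol}. Let $\tilde\zeta\in C_c^\infty(B_2)$ equal $1$ near the support of $\zeta$. We estimate the first term of~\eqref{cut} in $H^{s-1,r}$ by~\eqref{leib}. For the second term we use~\eqref{leib} with $s-1$ in place of $s$ if $s>1$, and its $L^r$ norm if $s\le1$. Proposition~\ref{prop:tame} gives
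\[
 \|\zeta u_k\|_{H^{s+1,r}}\le C\big(1+\|A_k-I\|_{H^{s,q}}\big)\big(\|\tilde\zeta u_k\|_{H^{s,r}}+\|\tilde\zeta u_k\|_{H^{1,p}}\big).
\]
If $s\le1$, the right-hand side is bounded. If $s>1$, we apply the same inequality with $s-1,s-2,\dots$ in place of $s$, keeping $p,q,r$ fixed.
\end{proof}

\section{Uniform estimates for scalar equations}\label{sec:sca}

Here $m=1$ and $\Om$ is bounded. By the De Giorgi--Nash theorem up to the boundary~\cite[Ch.~8]{GT} and Caccioppoli's inequality, there exists $\nu=\nu(\Om,\La)\in(0,1)$ with the following property. If $x\in\Om$ and $h\in W^{1,2}_0(\Om)$ solves $L_Ah=0$ in $\Om_R(x)$, then
\[
 \int_{B_t(x)}|Dh|^2\le C(t/R)^{n-2+2\nu}\int_{B_R(x)}|Dh|^2,\qquad0<t\le R.
\]
Let $u\in W^{1,2}_0(\Om)$ solve~\eqref{dir}. Split $f$ into its restrictions to $B_t(x)$ and to the annuli $B_{2^jt}(x)\setminus B_{2^{j-1}t}(x)$. Applying this decay and the energy estimate to each piece, we obtain
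\begin{equation}\label{pot}
 \Big(\fint_{B_t(x)}|Du|^2\Big)^{1/2}\le C\sum_{j\ge0}2^{j(1-\nu)}\Big(\fint_{B_{2^jt}(x)}|f|^2\Big)^{1/2},\qquad t>0.
\end{equation}

\begin{Prop}\label{prop:uni}
Let $d>0$, $2<p<d/(1-\nu)$ and $M\ge1$. Define $\rho$ using the $\vae$ that Theorem~\ref{th:main} provides for $p_0=2$ and $p$. Suppose that
\begin{equation}\label{pack}
 |\{x\in\Om_R(y):\rho(x)\le t\}|\le(Mt/R)^dR^n,\qquad\forall\,y\in\Om,\ 0<t\le R.
\end{equation}
Then $\|T_A\|_{L^p\to L^p}\le CM^{1-\nu}$.
\end{Prop}

\begin{proof}
Set $F_j(x)=\big(\fint_{B_{2^j\rho(x)}(x)}|f|^2\big)^{1/2}$. Poincar\'e's inequality and~\eqref{pot}, used at the radii $2^i\rho(x)$ with $i\ge0$, give
\[
 \cN u\le C\sup_{i\ge0}\sum_{j\ge0}2^{j(1-\nu)}F_{i+j}\le C\sum_{j\ge0}2^{j(1-\nu)}F_j.
\]
Put $\omega_j=\min(1,2^{-j}M)^d$. By Vitali's lemma there are points $x_i\in\{F_j>\la\}$ such that the balls $B_{R_i}(x_i)$, $R_i=2^j\rho(x_i)$, are disjoint, and every $x\in\{F_j>\la\}$ lies in some $B_{5R_i}(x_i)$ with $2^j\rho(x)\le2R_i$. Hence~\eqref{pack} implies
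\[
 |\{F_j>\la\}|\le C\omega_j\sum_iR_i^n\le C\omega_j\la^{-2}\|f\|_2^2.
\]
The map $f\mapsto F_j$ is sublinear and has norm at most $1$ on $L^\infty$. By Marcinkiewicz interpolation, $\|F_j\|_p\le C\omega_j^{1/p}\|f\|_p$. Since $d/p>1-\nu$, we have $\sum_j2^{j(1-\nu)}\omega_j^{1/p}\le CM^{1-\nu}$. We conclude by Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of~\eqref{poly}]
We check~\eqref{pack} with $M=C(1+\eta)$. If $t\ge t_0$, it holds because $|\Om|\le Ct^dR^{n-d}$. If $t<t_0$, then by~\eqref{rho} we have $\M(|DA|\mathbf 1_{B_{CR}(y)})\ge c/t$ almost everywhere on the set in~\eqref{pack}. As $\M$ is bounded on $L^{d,\infty}$, this set has measure at most $C\eta^dt^dR^{n-d}$.

Proposition~\ref{prop:uni} gives $\|T_A\|_{L^d\to L^d}\le C(1+\eta)$. Riesz--Thorin interpolation with $\|T_A\|_{L^2\to L^2}\le\La$ proves~\eqref{poly} for $2\le p\le d$. Thus $L_A\colon W^{1,p}_0\to W^{-1,p}$ is an isomorphism for these $p$. The same is true for $A^T$, and duality gives existence, uniqueness and~\eqref{poly} for $d'\le p\le2$.
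\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:sing}]
Suppose $\dim_{\rm A}E\le n-p$, and choose $d$ with $(1-\nu)p<d<p$. By~\eqref{poi}, $\rho(x)\ge c\dist(x,E)$ for every $A\in\mathcal A(E,\La)$. Since $n-d>\dim_{\rm A}E$, the set in~\eqref{pack} is covered by $C(R/t)^{n-d}$ balls of radius $Ct$, where $C$ also depends on $E$. Proposition~\ref{prop:uni} therefore applies with $M$ independent of $A$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

\subsection{Amplifying a constant gradient}
Let $u_0(x)=x_1e_1\in\R^m$ and $P=Du_0$. We fix parameters
\begin{equation}\label{par}
 0<\delta\le n,\qquad0<\mu<\delta/2,\qquad\text{and either }\ m=1,\ \mu<1,\quad\text{or }\ m>n.
\end{equation}
The singular set will have codimension $\delta$, and the gradient will grow like the distance to this set raised to the power $-\mu$. The two restrictions on $\mu$ correspond to finite energy and to the maximum principle.

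\begin{Lm}\label{lm:block}
Let $\la>0$ be small enough in terms of $n,\delta,\mu$. Let $z_1,\dots,z_N\in B_{1/2}$ have mutual distances at least $8\la$, where $1\le N\le\la^{\delta-n}$. Put $W=B_1\setminus\bigcup_i\overline{B_\la(z_i)}$. Then there exist a symmetric tensor $a\in C_c^\infty(W)$, with $I+a$ positive definite, and $\vp\in C_c^\infty(B_1,\R^m)$ such that
\[
 L_{I+a}(u_0+\vp)=0\ \text{ in }\R^n,\qquad P+D\vp=\la^{-\mu}P\ \text{ on each }B_\la(z_i).
\]
\end{Lm}

\begin{proof}
Put $K=\la^{-\mu}$. Note that $NK^2\la^n\le\la^{\delta-2\mu}$ is small. We shall find smooth maps $u\colon\R^n\to\R^m$ and $\sigma\colon\R^n\to\R^{m\times n}$ with
\[
 \dv\sigma=0,\qquad\sigma\cdot Du>0,
\]
such that $(u,\sigma)=(u_0,P)$ outside a compact subset of $B_1$, and $Du=\sigma=KP$ near each $\overline{B_\la(z_i)}$. This suffices: take $\vp=u-u_0$ and use the standard rank-two formula
\[
 I+a=I-\frac{Du\otimes Du}{|Du|^2}+\frac{\sigma\otimes\sigma}{\sigma\cdot Du}.
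\]
This operator is positive definite, maps $Du$ to $\sigma$, and equals $I$ wherever $\sigma=Du$.

\emph{The case $m=1$.} Let $Z=\operatorname{diag}(K,K^{1/(n-1)},\dots,K^{1/(n-1)})$. The ellipsoid $Z\overline{B_{2\la}}$ fits inside a box of diameter $CK\la$ and volume $CK^2\la^n$. Since $K\la$ and $NK^2\la^n$ are small, a grid of such boxes provides $N$ disjoint translates $y_i+Z\overline{B_{2\la}}$ in $B_{1/2}$. There is a diffeomorphism $\Psi$ of $\R^n$, equal to the identity outside a compact subset of $B_1$, such that
\[
 \Psi(x)=y_i+Z(x-z_i)\qquad\text{on }B_{2\la}(z_i).
\]
Indeed, the disc theorem~\cite[Ch.~8, Thm.~3.1]{Hir} says that two orientation-preserving embeddings of a closed ball into a connected oriented manifold differ by a compactly supported diffeomorphism. We apply it $N$ times, each time in $B_1$ minus the ellipsoids already placed. This set is connected because $n\ge2$.

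Let $u=\Psi^1$, and let $\sigma$ be the first row of the cofactor matrix of $D\Psi$. Then $\dv\sigma=0$ by Piola's identity, and $\sigma\cdot Du=\det D\Psi>0$. On $B_{2\la}(z_i)$, both $Du$ and $\sigma$ equal $Ke_1$.

\emph{The case $m>n$.} We may assume $m=n+1$, the other components being zero. Let $\psi\in C_c^\infty(B_3)$ equal $1$ on $B_2$, and set
\[
 h_k(x)=(K-1)\sum_i\psi\Big(\frac{x-z_i}\la\Big)(x-z_i)_k,\qquad v=x_1+h_1,\qquad\xi=e_1+(\p_2h_2)e_1-(\p_1h_2)e_2.
\]
Then $\dv\xi=0$, and $\xi=Dv=Ke_1$ on each $B_{2\la}(z_i)$. The function $g=\xi\cdot Dv$ is bounded by $CK^2$ and equals $1$ outside the balls $B_{3\la}(z_i)$. Thus $\int_Wg>0$, and $\{g\le0\}$ is a compact subset of $W$.

We use the remaining $n$ components to correct the sign of $g$. Choose $\chi\in C_c^\infty(W)$ with $0\le\chi\le1$, $\chi=1$ on $\{g\le0\}$, and $c_0\coloneqq\int\chi g/\int\chi>0$. Since $W$ is connected and $\chi(c_0-g)$ has integral zero, $\chi(c_0-g)=\dv G$ for some $G\in C_c^\infty(W,\R^n)$. Let $\tilde\chi\in C_c^\infty(W)$ equal $1$ near the support of $G$. For each $j$ fix an index $k\ne j$, and let $S$ be the matrix whose $j$-th row is
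\[
 \p_k(\tilde\chi x_k)\,e_j-\p_j(\tilde\chi x_k)\,e_k\qquad\text{(no summation)}.
\]
Then $S\in C_c^\infty(W)$ is divergence free, and it is the identity matrix on the support of $G$. For $u=(v,G)$ and $\sigma=(\xi,S)$ we obtain
\[
 \sigma\cdot Du=g+\dv G=(1-\chi)g+c_0\chi>0.\qedhere
\]
\end{proof}

We now iterate the lemma with $\la$ fixed. Let $\cT_0=\{B^0\},\cT_1,\dots,\cT_k$ be families of balls, where $B^0$ is centered at the origin and $\cT_{j+1}$ consists of the children of the balls in $\cT_j$. We require that, when a ball $B=B_{r_B}(x_B)$ is rescaled to $B_1$, its children become balls $B_\la(z_i)$ as in Lemma~\ref{lm:block}. We also require that the configurations $\{z_i\}$ come from a fixed finite list. With $a,\vp$ given by the lemma for the configuration of $B$, set
\[
 a_B(x)=a\Big(\frac{x-x_B}{r_B}\Big),\qquad\vp_B(x)=r_B\,\vp\Big(\frac{x-x_B}{r_B}\Big),
\]
and
\begin{equation}\label{iter}
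 A_k=I+\sum_{j<k}\sum_{B\in\cT_j}a_B,\qquad u_k=u_0+\sum_{j<k}\la^{-\mu j}\sum_{B\in\cT_j}\vp_B.
\end{equation}
The $a_B$ have disjoint supports. Hence the $A_k$ are smooth, symmetric, and bounded and positive definite uniformly in $k$. Moreover, $|DA_k|\le C/r_B$ on the support of $a_B$. By induction,
\[
 L_{A_k}u_k=0,\qquad A_k=I\ \text{ and }\ Du_k=\la^{-\mu k}P\ \text{ on the balls of }\cT_k.
\]
Indeed, passing from $k$ to $k+1$ adds to $A_kDu_k$ rescaled copies of the compactly supported, divergence-free field $\la^{-\mu k}(\sigma-P)$.

Suppose $3B^0\subset\Om$, and let $\zeta\in C_c^\infty(3B^0)$ be a standard cut-off function equal to $1$ on $2B^0$. Then
\begin{equation}\label{data}
 L_{A_k}(\zeta u_k)=\Delta(\zeta u_0),
\end{equation}
since both sides vanish on $2B^0$, while $A_k=I$ and $u_k=u_0$ outside $B^0$. Taking $f=D(\zeta u_0)$ we find, with $c=c(n,p)>0$,
\begin{equation}\label{low}
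 \|T_{A_k}\|_{L^p\to L^p}^p\ge c\,\la^{k(n-\mu p)}\,\#\cT_k.
\end{equation}

\subsection{Self-similar examples}
Take $B^0=B_1$, choose a small $\la$ for which $N=\la^{\delta-n}$ is an integer, and use the same configuration of $N$ points in every ball. There is room for these points because $\delta>0$. Then $\#\cT_j=\la^{j(\delta-n)}$. By translation and scaling, the resulting examples can be placed in any domain.

\begin{Prop}\label{prop:ex}
Under~\eqref{par}, there exist a bounded, symmetric, uniformly positive definite $A$ and a solution $u\in W^{1,2}_{\rm loc}(\R^n,\R^m)$ of $L_Au=0$, with $(A,u)=(I,u_0)$ outside $B_1$, such that for $s>0$ and $1<p,q,r<\infty$:
\begin{enumerate}
\item[(a)] $A-I\in H^{s,q}$ if $sq<\delta$;
\item[(b)] $Du\notin L^p(B_1)$ if $\mu p>\delta$, and $Du\notin BV(B_1)$ if $1+\mu>\delta$;
\item[(c)] $Du-P\notin H^{s,r}$ if $(s+\mu)r>\delta$.
\end{enumerate}
\end{Prop}

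\begin{proof}
Since $\|D(u_{j+1}-u_j)\|_2^2=C\la^{j(\delta-2\mu)}$, we can let $k\to\infty$ in~\eqref{iter} and in the equation. For integers $i\ge0$ we have $\|A_{j+1}-A_j\|_{W^{i,q}}\le C\la^{j(\delta/q-i)}$. By interpolation, $\|A_{j+1}-A_j\|_{H^{s,q}}\le C\la^{j(\delta/q-s)}$, which proves (a).

For $B\in\cT_j$, on the set $W_B=x_B+r_BW$ we have $Du=\la^{-\mu j}(P+D\vp_B)$. The function $D\vp$ is not a polynomial on the connected set $W$, since it vanishes near $\p B_1$ but not identically. Therefore
\[
 \sum_{B\in\cT_j}\int_{W_B}|Du|^p=c\,\la^{j(\delta-\mu p)},\qquad\sum_{B\in\cT_j}\int_{W_B}|D^2u|=c'\la^{j(\delta-\mu-1)},
\]
with $c,c'>0$. This proves (b).

For the same reason, there exist a multi-index $\gamma$ with $|\gamma|>s$ and $\psi\in C_c^\infty(W,\R^{m\times n})$ such that $\int D\vp\cdot\p^\gamma\psi=1$. Let $\psi_j(x)=\sum_{B\in\cT_j}(\p^\gamma\psi)((x-x_B)/r_B)$. Then
\[
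 \int(Du-P)\cdot\psi_j=\la^{j(\delta-\mu)},\qquad\|\psi_j\|_{H^{-t,r'}}\le C\la^{j(t+\delta/r')}.
\]
The second bound is immediate for $t=0$ and $t=|\gamma|$, and follows for $t=s$ by interpolation. Hence $\|Du-P\|_{H^{s,r}}\ge c\la^{j(\delta/r-\mu-s)}$ for every $j$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:W12}\textup{(ii)} and Theorem~\ref{th:opt}\textup{(ii)}]
For the corollary, take $q<\delta<2$ and $\delta-1<\mu<\delta/2$, and cut off $u$ as in~\eqref{data}. For the theorem, take $\delta$ slightly larger than $sq$, and $\mu$ slightly smaller than $sq/p_*$. Then~\eqref{par} holds. As $\delta$ and $\mu$ approach these values, $\mu p/\delta\to p/p_*>1$ and $(s+\mu)r/\delta\to r/r_*>1$. Thus Proposition~\ref{prop:ex} applies.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{th:uni}]
By duality we may assume $p>2$. Let $2\le\delta\le d$ and $0<\mu<1$, and let $E_j$ be the union of the balls in $\cT_j$. For $R\le1$ we have
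\[
 |E_j\cap B_R(y)|\le C\la^{j\delta}R^{n-\delta}.
\]
This is trivial if $R\le\la^j$. Otherwise, note that $B_R(y)$ meets a bounded number of balls of the generation whose radius is comparable to $R$. It follows that
\[
 \la^{-jd}|E_j\cap B_R(y)|\le C\la^{-k(d-\delta)}R^{n-d},\qquad j\le k,\quad R>0.
\]
Now $|DA_k|\le C\la^{-j}$ on $E_j\setminus E_{j+1}$, and $DA_k$ vanishes on $E_k$ and outside $E_0$. Together with~\eqref{low}, this shows that
\[
 A_k\text{ satisfies~\eqref{mor} with }\eta_k=C\la^{-k(1-\delta/d)},\qquad\|T_{A_k}\|_{L^p\to L^p}\ge c\,\la^{-k(\mu-\delta/p)}.
\]
If $p>d$, take $\delta=d$ and $\mu>d/p$. Then $\eta_k$ is bounded and the norms tend to infinity. If $p\le d$, take $\delta=2$. Then $\eta_k\to\infty$ and the norms are at least $c\,\eta_k^{(\mu-2/p)/(1-2/d)}$. This exponent tends to the one in~\eqref{poly} as $\mu\to1$.
\end{proof}

\subsection{Prescribed singular sets}

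\begin{proof}[Proof of necessity in Theorem~\ref{th:sing}]
Suppose $D\coloneqq\dim_{\rm A}E>n-p$. Set $\delta=\max(2,n-D)$, so that $\delta<p$ and $n-\delta\le D$. Choose $\mu<1$ and $\omega>0$ with $\mu p>\delta+\omega$. Then~\eqref{par} holds.

Consider half-open dyadic cubes $Q$ whose side $l(Q)$ is at most a small fixed multiple of $\dist(E,\p\Om)$. Let $N_i$ be the maximum, over such $Q$, of the number of dyadic subcubes of side $2^{-i}l(Q)$ that meet $E$. This sequence is submultiplicative, and $i^{-1}\log_2N_i\to D$ by the definition of the Assouad dimension. Thus $N_i\ge2^{iD}$ for all $i$, and $N_h\le2^{h(D+\omega)}$ for large $h$. Put $\la=2^{-h}$.

Given $k$, choose a cube $Q_0$ that attains $N_{hk}$. Its dyadic subcubes of sides $\la^jl(Q_0)$, $0\le j\le k$, that meet $E$ form a tree. This tree has at least $\la^{-kD}$ leaves, and each node has at most $\la^{-D-\omega}$ children. Divide the children of each node $Q$ into at most $C(n)\la^{n-\delta-D-\omega}$ groups, so that each group has at most $\la^{\delta-n}$ members, with centers at least $16\sqrt n\,\la\,l(Q)$ apart. Working from the leaves to the root, keep at each node only the group that carries the most surviving leaves. The number of leaves that remain is at least
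\[
 \la^{-kD}\big(C(n)\la^{n-\delta-D-\omega}\big)^{-k}=\big(c(n)\la^{\delta+\omega-n}\big)^k.
\]

Replace each remaining cube $Q$ by the concentric ball of radius $2\sqrt n\,l(Q)$, and place the origin at the center of $Q_0$. These balls form families $\cT_0,\dots,\cT_k$ as in~\eqref{iter}, with $3B^0\subset\Om$. Their configurations lie in a finite grid depending only on $n$ and $\la$. Each ball $B$ meets $E$, so $|DA_k|\le C/r_B\le2C/\dist(\cdot,E)$ on the support of $a_B$. Hence $A_k\in\mathcal A(E,\La)$ with $\La$ independent of $k$. By~\eqref{low},
\[
 \|T_{A_k}\|_{L^p\to L^p}^p\ge c\,\big(c(n)\la^{\delta+\omega-\mu p}\big)^k.
\]
If $h$ is fixed large enough, this tends to infinity with $k$.
\end{proof}

\end{document}
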